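\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{a4wide}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\e}{\mathfrak{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Borcherds lifts by termwise integration]{Borcherds lifts of harmonic Maass forms by termwise integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schwagenscheidt showed that the twisted Borcherds lift of any harmonic Maass form of weight $1/2$ is real analytic with constant Laplacian, apart from logarithmic singularities at CM points and arcsin singularities along geodesics. We give a short proof of this theorem for all levels and all twists. Each summand of the theta kernel is integrated separately over the whole fundamental domain, and one Gaussian estimate reduces the theorem to a calculation with a single lattice vector.
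\end{abstract}

\maketitle

\section{Introduction}

The regularized theta lift of Harvey and Moore \cite{HM} and Borcherds \cite{Bo} turns a weakly holomorphic modular form of weight $1/2$ into a function on a modular curve which has logarithmic singularities at CM points. Bruinier and Ono \cite{BO} twisted this lift by genus characters and applied it to harmonic Maass forms with cuspidal shadow. Schwagenscheidt \cite{Sch} removed the condition on the shadow, and found that additional singularities then appear along geodesics. The purpose of this note is to simplify the proof of his theorem. We first describe the result in level one. The proof itself is given for $\Gamma_0(N)$ and every fundamental discriminant.

\subsection{The lift and its singularities}
Let $f$ be a harmonic Maass form of weight $1/2$ for $\Gamma_0(4)$ in the Kohnen plus space, and let $c_f^+(D)$ and $c_f^-(D)$ be the coefficients of its holomorphic and non-holomorphic parts. For a fundamental discriminant $\Delta$, the lift $\Phi_\Delta(f,z)$ is the regularized integral of $f$ against a Siegel theta function twisted by the genus character $\chi_\Delta$ (see Remark \ref{rem} for the normalizations). Write $\calQ_D$ for the set of integral binary quadratic forms of discriminant $D$. A form $Q\in\calQ_D$ determines a CM point $z_Q$ if $D<0$, and a geodesic $c_Q$ if $D>0$.

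\begin{theorem}[Schwagenscheidt]\label{thm intro}
Let $\Delta>1$. Remove from $\H$ the points $z_Q$ with $Q\in\calQ_{\Delta D}$, $D<0$, $c_f^+(D)\neq0$, and the geodesics $c_Q$ with $Q\in\calQ_{\Delta D}$, $D>0$, $c_f^-(D)\ne0$. On the remaining set, $\Phi_\Delta(f,z)$ is harmonic and $\SL_2(\Z)$-invariant. Near any $z_0\in\H$ it differs by a real analytic function of $z=x+iy$ from
\[
-2\sum_{D<0}c_f^+(D)\sum_{\substack{Q\in\calQ_{\Delta D}\\ z_0=z_Q}}\chi_\Delta(Q)\log|Q(z,1)|
+\sum_{D>0}\frac{c_f^-(D)}{\sqrt D}\sum_{\substack{Q\in\calQ_{\Delta D}\\ z_0\in c_Q}}\chi_\Delta(Q)\arcsin\frac{\sqrt{\Delta D}\,y}{|Q(z,1)|}.
\]
\end{theorem}

The general statement is Theorem \ref{thm main} below, which is Theorem 3.1 of \cite{Sch}.

\subsection{Termwise integration}
The proof in \cite{Sch} adapts the method of Bruinier \cite{Br}. It inserts the Fourier expansion of $f$ into the integral and divides the result into five parts. Four of them are lattice sums, which are estimated using either the growth of the coefficients of $f$ or the local finiteness of the geodesics. These estimates are needed again for the derivatives. The Laplace equation is then found from Stokes' theorem and a residue in the regularization parameter, and real analyticity is deduced from elliptic regularity. Convergence estimates of this kind are written out, for a related lift, by Crawford and Funke \cite[Section 4]{CF}.

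We expand only the theta function. The summand of a lattice vector $X$ decays like $e^{-\pi\|X\|^2v}$ as $v=\operatorname{Im}\tau\to\infty$, even when $x$ and $y$ vary in a small complex neighbourhood. For all but finitely many $X$ this beats the growth of $f$. So the lift is locally a \emph{finite} sum of one-vector integrals plus a normally convergent series of holomorphic functions. This gives convergence, real analyticity and termwise differentiability at once, and it gives the analyticity of the remainder at the singular points too. The Laplacian of the term of each $X\ne0$ is an integral over the lower arc of the fundamental domain. In the sum over all $X$ these integrals cancel, because $\tau\mapsto-1/\tau$ reverses the arc. In particular, we need no bounds for Fourier coefficients, no estimates for derivatives of lattice sums at the cusp, no residue calculation and no elliptic regularity.

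Several ingredients come from earlier work, although we prove them here. The two elementary integrals which produce $\log$ and $\arcsin$ are those of \cite[Lemma 6.1]{Bo} and \cite[Lemma 3.3]{Sch}. Identity \eqref{eq domega} is a one-vector form of the known differential equation of the Siegel theta function, which is combined with Stokes' theorem in \cite{Br, BF, Sch}. Solving a differential equation for one vector and summing afterwards is also how Kudla \cite[Section 11]{Ku} constructs his Green functions; see \cite{ES} for their interpretation as theta lifts. The only facts about modular forms that we quote are those needed to state the theorem: the transformation law of the theta kernel and the shape of the Fourier expansion of $f$.

Section \ref{sec prelim} fixes the notation, and Section \ref{sec lift} contains the general theorem and its proof.

\section{Preliminaries}\label{sec prelim}

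Throughout, $N$ is a positive integer, $\Delta$ is a fundamental discriminant (we allow $\Delta=1$), and $r\in\Z/2N\Z$ satisfies $r^2\equiv\Delta \pmod{4N}$. We write $\tau=u+iv$, $z=x+iy$, $e(w)=e^{2\pi iw}$ and $\Delta_0=-y^2(\partial_x^2+\partial_y^2)$.

\subsection{The quadratic space and the upper half-plane}
Let $V$ be the space of real matrices
\[
X=\begin{pmatrix}-B/2N&-C/N\\ A/N&B/2N\end{pmatrix}
\]
with the quadratic form $Q(X)=N\det X$ of signature $(1,2)$, and put $Q_\Delta=Q/|\Delta|$. A point $z\in\H$ is identified with the positive line spanned by $\left(\begin{smallmatrix}-x&|z|^2\\-1&x\end{smallmatrix}\right)$, and $X=X_z+X_{z^\perp}$ is the corresponding orthogonal decomposition. We abbreviate
\[
n=-Q_\Delta(X),\qquad a=Q_\Delta(X_z)\geq0,\qquad b=-Q_\Delta(X_{z^\perp})\geq 0.
\]
Then $b=a+n$, and $a+b$ is a positive definite quadratic form in $X$. For $X\neq0$, we have $b=0$ precisely if $n<0$ and $z$ is the point $z_X$ spanned by $X$. Likewise, $a=0$ precisely if $n>0$ and $z$ lies on the geodesic $c_X=\{z: z\perp X\}$. In coordinates,
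\[
n=\frac{B^2-4AC}{4N|\Delta|},\qquad a=p^2,\qquad p=\frac{1}{\sqrt{4N|\Delta|}}\left(\frac{Ax^2+Bx+C}{y}+Ay\right).
\]
Differentiating, we get $\Delta_0p=-2p$ and $y^2(p_x^2+p_y^2)=p^2+n=b$. By the chain rule, any smooth function $g$ of $b$ therefore satisfies
\begin{equation}\label{eq chain}
\Delta_0\,g(b)=-4ab\,g''(b)-(4a+2b)\,g'(b).
\end{equation}

\subsection{The twisted theta function}
The conditions $A\in N\Z$, $B\in2N\Z$, $C\in\Z$ define an even lattice $L\subset V$. Its dual $L'$ is obtained by allowing all $B\in\Z$, so $L'/L\cong\Z/2N\Z$. Put $L_{m,h}=\{X\in L+h:Q(X)=m\}$. Let $\tilde\rho_L$ be the Weil representation of $\Mp_2(\Z)$ on $\C[L'/L]=\bigoplus_h\C\e_h$ if $\Delta>0$, and its dual if $\Delta<0$. Let $\chi_\Delta:L'\to\{0,\pm1\}$ be the genus character of \cite[Section 4]{BO}. We have $\chi_1(0)=1$, and $\chi_\Delta(0)=0$ for $\Delta\neq1$.

Let $\Lambda$ be the set of pairs $\lambda=(X,h)$ with $h\in L'/L$, $X\in L+rh$ and $Q(X)\equiv\Delta Q(h)\pmod\Delta$. The congruence says that $n\in\Z-\sgn(\Delta)Q(h)$. The twisted Siegel theta function is
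\[
\Theta_{\Delta,r}(\tau,z)=\sum_h\Theta_h\e_h=\sum_{(X,h)\in\Lambda}\chi_\Delta(X)\,vE_X\,\e_h,\qquad E_X=e(a\tau-b\bar\tau)=e(-n\tau)e^{-4\pi bv}.
\]
It is invariant under $\Gamma_0(N)$ in $z$, and has weight $-1/2$ and type $\tilde\rho_L$ in $\tau$. This is \cite[Theorem 4.1]{BO}, stated there for the opposite signature. We will apply to it the Maass raising operator from weight $-1/2$ to weight $3/2$,
\[
R=2i\partial_\tau-\frac1{2v}=2i\,v^{1/2}\circ\partial_\tau\circ v^{-1/2}.
\]

\subsection{Harmonic Maass forms of weight $1/2$}
Let $H_{1/2,\tilde\rho_L^*}$ be the space of smooth functions $f=\sum_hf_h\e_h$ of weight $1/2$ for the dual of $\tilde\rho_L$ which are $O(e^{\kappa v})$ as $v\to\infty$ for some $\kappa>0$, and which are harmonic, that is,
\begin{equation}\label{eq harmonic}
\partial_\tau\big(v^{1/2}\partial_{\bar\tau}f\big)=0.
\end{equation}
By \cite[Section 3]{BF}, such a form has an expansion
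\[
f_h(\tau)=\sum_{n\in\Z-\sgn(\Delta)Q(h)}\big(c_f^+(n,h)+c_f^-(n,h)W_n(v)\big)e(n\tau),
\]
where $W_0(v)=\sqrt v$ and
\[
W_n(v)=\int_0^ve^{4\pi nw}\frac{dw}{\sqrt w}\quad(n>0),\qquad W_n(v)=\int_v^\infty e^{4\pi nw}\frac{dw}{\sqrt w}\quad(n<0).
\]
In the notation of \cite{Sch} these are $\sqrt v\beta^c_{1/2}(-4\pi nv)$ and $\sqrt v\beta_{1/2}(-4\pi nv)$. The \emph{principal part} of $f$, consisting of the nonzero $c_f^+(n,h)$ with $n<0$ and the nonzero $c_f^-(n,h)$ with $n>0$, is finite. For each fixed $n$, the definitions give
\begin{equation}\label{eq W}
W_n(v),\ vW_n'(v)=O\big(\sqrt v\,e^{4\pi nv}\big)\qquad(v\geq1).
\end{equation}

\section{Convergence, singularities and the Laplace equation}\label{sec lift}

Let $\calF=\{\tau\in\H:|\tau|\geq1,\ |u|\le1/2\}$, let $\calF_T$ be its part with $v\le T$, and let $\calC$ be its lower arc, oriented from $e^{2\pi i/3}$ to $e^{\pi i/3}$. The Borcherds lift of $f\in H_{1/2,\tilde\rho_L^*}$ is
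\begin{equation}\label{eq lift}
\Phi_{\Delta,r}(f,z)=\CT_{s=0}\ \lim_{T\to\infty}\int_{\calF_T}\sum_hf_h(\tau)\Theta_h(\tau,z)\,v^{-s}\,\frac{du\,dv}{v^2}.
\end{equation}
Here the limit is taken for large $\Re s$ and continued meromorphically, and $\CT_{s=0}$ extracts the constant Laurent coefficient. Let $H(f)$ be the union of the points $z_X$ with $X\in L_{-|\Delta|n,rh}$, $n<0$, $c_f^+(n,h)\ne0$, and of the geodesics $c_X$ with $X\in L_{-|\Delta|n,rh}$, $n>0$, $c_f^-(n,h)\neq0$. A function has a \emph{singularity of type} $g$ at $z_0$ if, on a dense subset of a neighbourhood of $z_0$, it differs from $g$ by a function which is real analytic on the whole neighbourhood.

\begin{theorem}[{\cite[Theorem 3.1]{Sch}}]\label{thm main}
Let $f\in H_{1/2,\tilde\rho_L^*}$. On $\H\setminus H(f)$ the lift exists, is real analytic and $\Gamma_0(N)$-invariant, and satisfies
\[
\Delta_0\Phi_{\Delta,r}(f,z)=\begin{cases}-2c_f^+(0,0)&\text{if }\Delta=1,\\0&\text{if }\Delta\neq1.\end{cases}
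\]
Its singularity at $z_0\in H(f)$ is of type
\begin{align*}
&-\sum_{h\in L'/L}\sum_{n<0}c_f^+(n,h)\sum_{\substack{X\in L_{-|\Delta|n,rh}\\ z_0=z_X}}\chi_\Delta(X)\log\big(-Q_\Delta(X_{z^\perp})\big)\\
&+\sum_{h\in L'/L}\sum_{n>0}\frac{c_f^-(n,h)}{\sqrt n}\sum_{\substack{X\in L_{-|\Delta|n,rh}\\ z_0\in c_X}}\chi_\Delta(X)\arcsin\sqrt{\frac{Q_\Delta(X)}{Q_\Delta(X_{z^\perp})}},
\end{align*}
where only finitely many terms are nonzero.
\end{theorem}

\begin{remark}\label{rem}
Theorem \ref{thm intro} is the case $N=1$, with $\Phi_\Delta=\Phi_{\Delta,r}$. The scalar valued form is $f_0(4\tau)+f_1(4\tau)$, with coefficients $c_f^+(D)=c_f^+(D/4,D)$ and $c_f^-(D)=2c_f^-(D/4,D)$, and we have $b=|Az^2+Bz+C|^2/(4\Delta y^2)$. The level one formula printed in the introduction of \cite{Sch} has the opposite signs and lacks the factor $2$. Our constants agree with the general theorem of that paper.
\end{remark}

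To each $\lambda=(X,h)\in\Lambda$ we attach the numbers $c^\pm=c_f^\pm(n,h)$, an integral, and a $1$-form in $\tau$:
\[
\phi_\lambda(z,s)=\lim_{T\to\infty}\int_{\calF_T}f_hE_X\,\frac{du\,dv}{v^{1+s}},\qquad
\omega_\lambda=f_h\,R(vE_X)\,d\tau+2i\,(\partial_{\bar\tau}f_h)\,vE_X\,d\bar\tau .
\]
We call $\lambda$ \emph{singular at} $z$ if $X\neq0$ and either $b=0$, $c^+\neq0$ or $a=0$, $c^-\ne0$. Thus $H(f)$ is the set of points at which some $\lambda$ is singular. We now reduce the theorem to the properties of a single $\phi_\lambda$, which are established in Lemma \ref{lem} below.

\begin{proof}[Proof of Theorem \ref{thm main}]
Fix any $z_0=x_0+iy_0\in\H$, and let $\|X\|^2$ be the value of $a+b$ at $z_0$. The coefficients of the quadratic form $a+b$ are polynomials in $x$, $y$ and $1/y$, so they make sense for complex $x$ and $y$. By continuity, there is a ball $U\subset\C^2$ around $(x_0,y_0)$ on which $\Re y>0$ and $\Re(a+b)\geq\frac12\|X\|^2$ for all $X\in V$. We have $|E_X|=e^{-2\pi v\Re(a+b)}$. Hence, for a sufficiently large constant $\kappa$,
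\begin{equation}\label{eq estimate}
\big|f_hE_Xv^{-1-s}\big|\ll e^{(\kappa-\pi\|X\|^2)v},
\end{equation}
uniformly for $\lambda\in\Lambda$, $\tau\in\calF$, $(x,y)\in U$, and $s$ in any compact subset of $\C$.

Let $\Lambda_0$ be the finite set of pairs with $\|X\|^2\le\kappa$. If $\lambda$ is singular at a real point of $U$, then $\|X\|^2\le2(a+b)=2|n|$ there, and $n$ occurs in the principal part of $f$. After enlarging $\kappa$, all such pairs lie in $\Lambda_0$. In particular, $H(f)$ is locally a finite union of points and geodesics.

For $\lambda\notin\Lambda_0$ the right-hand side of \eqref{eq estimate} is at most $e^{-2\|X\|^2v}$, and
\[
\sum_{\lambda\notin\Lambda_0}\int_{\sqrt3/2}^\infty e^{-2\|X\|^2v}\,dv<\infty .
\]
By dominated convergence, the limit in \eqref{eq lift} equals
\begin{equation}\label{eq series}
\sum_{\lambda\in\Lambda_0}\chi_\Delta(X)\phi_\lambda(z,s)+\sum_{\lambda\notin\Lambda_0}\chi_\Delta(X)\phi_\lambda(z,s)
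\end{equation}
whenever the terms of the first sum exist, and the second sum is a normally convergent series of holomorphic functions on $U\times\C$. Parts (1) and (2) of Lemma \ref{lem}, applied to the finite first sum, now give the existence, the real analyticity and the singularities of the lift. Its invariance is inherited from $\Theta_{\Delta,r}$.

By Weierstrass' theorem we may differentiate \eqref{eq series} termwise. The vector $X=0$ contributes only if $\Delta=1$, and then $h=0$ since $r$ is invertible modulo $2N$. For $z\notin H(f)$, part (3) of the lemma thus yields
\[
\Delta_0\Phi_{\Delta,r}(f,z)=4\int_\calC\Omega-2\delta_{\Delta=1}\,c_f^+(0,0),
\]
where
\[
\Omega=\sum_{\lambda\in\Lambda}\chi_\Delta(X)\omega_\lambda=\sum_h\big(f_h\,R\Theta_h\,d\tau+2i\,\Theta_h\,\bar\partial f_h\big).
\]
Here we used that theta series converge uniformly on the compact arc $\calC$. The form $\Omega$ is $\SL_2(\Z)$-invariant, because $\sum_hf_hR\Theta_h$ has weight $2$ and $\bar\partial f$ has the same automorphy factor as $f$. Since $\tau\mapsto-1/\tau$ maps $\calC$ to itself and reverses its orientation, we get $\int_\calC\Omega=0$.
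\end{proof}

\begin{lemma}\label{lem}
Let $\lambda=(X,h)\in\Lambda$ and $z_0\in\H$.
\begin{enumerate}
\item If $X=0$, then $\phi_\lambda(z,s)$ exists for $\Re s>1/2$, is independent of $z$, and continues meromorphically to $s\in\C$. If $X\neq0$ and $\lambda$ is not singular at $z_0$, then $\phi_\lambda(z,s)$ exists for $z$ near $z_0$, and is real analytic in $z$ and entire in $s$.
\item If $\lambda$ is singular at $z_0$, then $\phi_\lambda(z)=\CT_{s=0}\phi_\lambda(z,s)$ has a singularity at $z_0$ of type $-c^+\log b$ if $z_0=z_X$, and of type $c^-n^{-1/2}\arcsin\sqrt{n/b}$ if $z_0\in c_X$.
\item Wherever $\lambda$ is not singular, we have $\Delta_0\phi_\lambda(z)=4\int_\calC\omega_\lambda-2\delta_{X=0}\,c^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The integral over $\calF_T$ defining $\phi_\lambda$ depends on $z$ only through $b$, and is an entire function $g_T(b,s)$. For $T\geq1$, integration over $u$ gives
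\begin{equation}\label{eq gT}
g_T(b,s)=g_1(b,s)+c^+\int_1^Te^{-4\pi bv}\frac{dv}{v^{1+s}}+c^-\int_1^TW_n(v)e^{-4\pi bv}\frac{dv}{v^{1+s}}.
\end{equation}
Let $T\to\infty$. For $X=0$ and $\Re s>1/2$, the two integrals tend to $1/s$ and $1/(s-1/2)$. In general, the first converges locally uniformly in $(b,s)$ for $\Re b>0$, and by \eqref{eq W} the second does so for $\Re b>n$. As $b-n=a$, this proves (1).

(2) Take $s=0$ and $T=\infty$ in \eqref{eq gT}. If $z_0=z_X$, then $a>0$ at $z_0$, so the second integral is analytic there. The first has derivative $-e^{-4\pi b}/b$ with respect to $b$, so it differs from $-\log b$ by an entire function.

If $z_0\in c_X$, then $b=n>0$ at $z_0$, so the first integral is analytic there. We have $W_n(v)=2\sqrt v\int_0^1e^{4\pi nvw^2}dw$. Extending the second integral down to $v=0$ therefore changes it by an entire function of $b$, and for $b>n$ we find
\[
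\int_0^\infty W_n(v)e^{-4\pi bv}\frac{dv}v=\int_0^1\!\int_0^\infty 2e^{-4\pi(b-nw^2)v}\frac{dv}{\sqrt v}\,dw=\int_0^1\frac{dw}{\sqrt{b-nw^2}}=\frac1{\sqrt n}\arcsin\sqrt{\frac nb}.
\]

(3) By \eqref{eq harmonic} we have $\partial_\tau\big(2i(\partial_{\bar\tau}f_h)vE_X\big)=(\partial_{\bar\tau}f_h)R(vE_X)$, so the derivatives of $f_h$ cancel in $d\omega_\lambda$. Using $R(vE_X)=(\frac12-4\pi av)E_X$ and then \eqref{eq chain}, we obtain
\begin{equation}\label{eq domega}
\begin{split}
d\omega_\lambda=f_h\,\partial_{\bar\tau}R(vE_X)\,d\bar\tau\wedge d\tau
&=f_h\,(4\pi a+2\pi b-16\pi^2abv)E_X\,du\wedge dv\\
&=\frac{1}{4v}\,f_h\,\Delta_0E_X\,du\wedge dv.
\end{split}
\end{equation}
Apply Stokes' theorem on the compact set $\calF_T$. The vertical sides cancel, since $f_h(\tau)e(-n\tau)$ has period $1$. The top side picks out the coefficients of $e(n\tau)$ in $f_h$ and in $2i\partial_{\bar\tau}f_h$, which are $c(v)=c^++c^-W_n(v)$ and $-c'(v)$. Hence
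\[
\Delta_0\,g_T(b,0)=4\int_\calC\omega_\lambda-\big[(2-16\pi aT)\,c(T)-4Tc'(T)\big]e^{-4\pi bT}.
\]
If $X=0$, the left-hand side and $\Delta_0\phi_\lambda$ both vanish, and the subtracted term equals $2c^+$ because $a=b=0$ and $c(T)=c^++c^-\sqrt T$. If $X\ne0$, the left-hand side tends to $\Delta_0\phi_\lambda$ as $T\to\infty$, since the holomorphic functions $g_T$ converge locally uniformly. By \eqref{eq W} the subtracted term is
\[
O\big(|c^+|\,Te^{-4\pi bT}+|c^-|\,T^{3/2}e^{-4\pi aT}\big),
\]
and this tends to $0$ because $\lambda$ is not singular at $z$.
\end{proof}

\end{document}
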